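\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\V}{\mathbb V}
\newcommand{\tG}{\tilde G}
\DeclareMathOperator{\Cat}{Cat}

\title{A short proof of Ruan's exponential formula\\ for Catalan words in the $q$-shuffle algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruan unified the exponential formulas relating the Damiani, Beck and alternating PBW bases of the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$. He factorized an exponential generating function depending on an integer $m$, and expressed its coefficients as sums over Catalan words. We give a short proof of these results from the definition of the $q$-shuffle product. One induction on word length shows that a weighted sum $F(a,b)$ of Catalan words satisfies $F(a,b)\star F(b,c)=F(a,c)$. Reflecting this identity gives commutativity, taking its logarithm gives the exponential formula, and iterating it gives the factorization.
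\end{abstract}

\section{The theorem}

Let $\mathbb F$ be a field of characteristic zero, and let $q\in\mathbb F\setminus\{0,1,-1\}$. Put
\[
\kappa=q-q^{-1},\qquad [n]=(q^n-q^{-n})/\kappa\quad(n\in\mathbb Z).
\]
Let $\V$ be the $\mathbb F$-vector space whose basis is the set of words in the letters $x,y$, including the empty word $1$. Juxtaposition denotes concatenation. For a word $w$, let $\overline w$ be the number of $x$'s in $w$ minus the number of $y$'s.

The \emph{$q$-shuffle product} $\star$ of Rosso \cite{Rosso} and Green \cite{Green} is the following bilinear product on $\V$. For words $u,v$, the element $u\star v$ is a weighted sum over all interleavings of $u$ and $v$. An interleaving gets a factor $q^{2\overline\alpha\,\overline\beta}$ each time a letter $\beta$ of $v$ is placed anywhere before a letter $\alpha$ of $u$. For example, $x\star y=xy+q^{-2}yx$. This product is associative with identity $1$. We work with formal power series over $(\V,\star)$ in central variables $a,b,c,t$. Inverses, exponentials and logarithms always refer to $\star$.

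For a word $w=w_1\cdots w_{2n}$, write $h_i=\overline w_1+\cdots+\overline w_i$, with $h_0=0$. The word is \emph{Catalan} if all $h_i\ge0$ and $h_{2n}=0$. Let $\Cat_n$ be the set of Catalan words of length $2n$. Define
\[
C_n=\sum_{w\in\Cat_n}w\prod_{i=1}^{2n}[1+h_i]\quad(n\ge0),
\qquad B_n=xC_{n-1}y\quad(n\ge1),
\]
\[
C(t)=\sum_{n\ge0}C_nt^n,\qquad
\tG(t)=1+xy\,t+xyxy\,t^2+\cdots,\qquad D(t)=\tG(t)^{-1},
\]
and, for $m\in\mathbb Z$,
\[
\Delta^{(m)}(t)=\sum_{n\ge0}t^n\sum_{w\in\Cat_n}w\prod_{i=1}^{2n}\bigl[h_{i-1}+m(\overline w_i+1)/2\bigr].
\]

\begin{theorem}[Ruan \cite{Ruan}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[\rm(i)] The elements $B_1,B_2,\ldots$ commute with each other under $\star$.
\item[\rm(ii)] For every $m\in\mathbb Z$,
\[
\Delta^{(m)}(t)=\exp\Bigl(\sum_{n\ge1}\frac{[mn]}{n}B_nt^n\Bigr).
\]
\item[\rm(iii)] $\Delta^{(2)}(t)=C(t)$, $\ \Delta^{(-1)}(t)=\tG(-t)$, and $\Delta^{(1)}(t)=D(-t)$.
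\item[\rm(iv)] For every $m\ge1$,
\begin{align*}
\Delta^{(m)}(t)&=D(-q^{m-1}t)\star D(-q^{m-3}t)\star\cdots\star D(-q^{1-m}t),\\
\Delta^{(-m)}(t)&=\tG(-q^{m-1}t)\star\tG(-q^{m-3}t)\star\cdots\star\tG(-q^{1-m}t).
\end{align*}
\end{enumerate}
\end{theorem}

Parts (ii) and (iv) together give the two main results of \cite{Ruan}, Theorems 2.24 and 2.25. Parts (i)--(iii) give its third result, Theorem 2.20. That paper assumes that $q$ is not a root of unity, which we do not need.

\paragraph{Previous work.}
Rosso \cite{Rosso} embedded the positive part $U_q^+$ of $U_q(\widehat{\mathfrak{sl}}_2)$ in $(\V,\star)$. Terwilliger \cite{TerCat,TerBeck} showed that, up to scalars, $C_n$ and $B_n$ are the images of the imaginary root vectors of Damiani \cite{Damiani} and Beck \cite{Beck}. The nonconstant coefficients of $\tG(t)$ belong to his alternating PBW basis \cite{TerAlt}. In \cite{TerBeck} he proved (i) and the exponential formulas for $C(t)$, $\tG(t)$ and $D(t)$. His proof uses the root vector relations of \cite{Damiani,BCP}, the Rosso embedding, and the triviality of the center of $U_q^+$. The closed form for $D(t)$ in (iii) is from \cite{RuanInv}.

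The only previous proof of the full theorem that we know is Ruan's \cite[Sections 3--11]{Ruan}. It expresses the coefficients through the peaks and valleys of Dyck paths and derives a recurrence by a four-case analysis. It then proves commutation with $xy$ by an eight-case analysis and several cubic identities in $q$-integers. Three further inductions give (i), a convolution identity, and a differential equation for $\Delta^{(m)}(t)$, from which (ii) follows.

\paragraph{What is new.}
Our contribution is the proof. We replace $q^mt$ and $q^{-m}t$ by independent variables, and we let paths start at any height. The resulting path sums obey a product rule, Lemma~\ref{lem:product}, whose proof is one induction using two one-line scalar identities. This rule replaces all the intermediate steps just listed. No result about $U_q^+$, and no result from the papers above, is used. The sources of the ideas are given in Section~\ref{sec:remarks}.

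\section{The proof}

\subsection*{Three standard facts about $\star$}

Each of these is read off from the definition.

First, $\star$ is associative. Both bracketings of a product of three words give the sum over all interleavings of the three, with a factor $q^{2\overline\alpha\,\overline\beta}$ each time a letter $\beta$ of a later word precedes a letter $\alpha$ of an earlier word.

Second, for a letter $\ell$, let $\partial_\ell$ be the linear map that sends $\ell w$ to $w$ and kills the words not beginning with $\ell$. An interleaving of words $u$ and $v$ begins either with the first letter of $u$, or with the first letter of $v$, which then precedes every letter of $u$. Hence
\begin{equation}\label{eq:leibniz}
\partial_\ell(u\star v)=(\partial_\ell u)\star v+q^{2\overline\ell\,\overline u}\,u\star(\partial_\ell v).
\end{equation}
This is the first-letter recursion used to define $\star$ in \cite{Ruan}.

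Third, let $\zeta$ be the linear map that reverses a word and exchanges $x$ with $y$. It carries the interleavings of $u$ and $v$ bijectively to those of $\zeta(v)$ and $\zeta(u)$. A letter $\beta$ of $v$ precedes a letter $\alpha$ of $u$ exactly when the image of $\alpha$ precedes the image of $\beta$, and the product $\overline\alpha\,\overline\beta$ is unchanged. Hence
\begin{equation}\label{eq:zeta}
\zeta(u\star v)=\zeta(v)\star\zeta(u).
\end{equation}
We apply $\partial_\ell$ and $\zeta$ to power series coefficientwise.

\subsection*{Step 1. The product rule}

Read a word from left to right as a path, with $x$ a step up and $y$ a step down. Give a step that starts at height $k$ the weight
\[
r_k(a,b)=\frac{aq^k-bq^{-k}}{\kappa}\quad\text{if it goes up},
\qquad\qquad [k]\quad\text{if it goes down}.
\]
The weight of a path is the product of the weights of its steps. For $h\ge0$, let
\[
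F_h(a,b)=\sum_w(\text{weight of }w)\,w,
\]
where $w$ runs over the paths from height $h$ to height $0$ that never go below $0$. Such a path with $n$ up steps has length $2n+h$, and its weight is homogeneous of degree $n$ in $a,b$. So $F_h(a,b)\in\V[[a,b]]$. Put $F_{-1}=0$.

Every word $w$ in $F_h$ has $\overline w=-h$. Removing the first step of a path gives
\begin{equation}\label{eq:first}
\partial_xF_h(a,b)=r_h(a,b)\,F_{h+1}(a,b),\qquad
\partial_yF_h(a,b)=[h]\,F_{h-1}(a,b).
\end{equation}

\begin{lemma}\label{lem:product}
For all $i,j\ge0$,
\[
F_i(a,b)\star F_j(b,c)=q^{ij}F_{i+j}(a,c).
\]
\end{lemma}

\begin{proof}
Put $P_{i,j}=q^{-ij}F_i(a,b)\star F_j(b,c)$. By \eqref{eq:leibniz} with $\overline u=-i$, and by \eqref{eq:first},
\begin{equation}\label{eq:P}
\begin{aligned}
\partial_xP_{i,j}&=q^{j}r_i(a,b)\,P_{i+1,j}+q^{-i}r_j(b,c)\,P_{i,j+1},\\
\partial_yP_{i,j}&=q^{-j}[i]\,P_{i-1,j}+q^{i}[j]\,P_{i,j-1}.
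\end{aligned}
\end{equation}
A term with index $-1$ has the factor $[0]=0$ and can be dropped. In each line, add the two scalar factors. The middle terms cancel, leaving
\begin{equation}\label{eq:scalars}
q^{j}r_i(a,b)+q^{-i}r_j(b,c)=r_{i+j}(a,c),\qquad
q^{-j}[i]+q^{i}[j]=[i+j].
\end{equation}

We show by induction on the length of a word $w$ that, for all $i,j\ge0$, it has the same coefficient in $P_{i,j}$ as in $F_{i+j}(a,c)$. For the empty word, both coefficients are $1$ if $i=j=0$ and are $0$ otherwise.

Suppose the claim holds for $w$. The coefficient of $xw$ in $P_{i,j}$ is the coefficient of $w$ in $\partial_xP_{i,j}$. By \eqref{eq:P}, the claim for $w$, and \eqref{eq:scalars}, this is the coefficient of $w$ in $r_{i+j}(a,c)F_{i+j+1}(a,c)=\partial_xF_{i+j}(a,c)$. So the claim holds for $xw$. In the same way, the coefficient of $yw$ in $P_{i,j}$ is the coefficient of $w$ in $[i+j]F_{i+j-1}(a,c)=\partial_yF_{i+j}(a,c)$. So the claim holds for $yw$.
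\end{proof}

\subsection*{Step 2. Reflection}

Write $F=F_0$. This is a sum over the Catalan words. A Catalan word $w$ steps from height $k$ up to $k+1$ as many times as it steps from $k+1$ down to $k$, say $n_k$ times. Its weight is therefore
\begin{equation}\label{eq:weight}
\prod_{k\ge0}\bigl(r_k(a,b)\,[k+1]\bigr)^{n_k}.
\end{equation}
The path $\zeta(w)$ visits the heights of $w$ in reverse order, so it is Catalan and has the same numbers $n_k$. Thus $\zeta$ fixes $F(a,b)$. Take $i=j=0$ in Lemma~\ref{lem:product}, and then apply $\zeta$ using \eqref{eq:zeta}. We get
\begin{equation}\label{eq:cocycle}
F(a,b)\star F(b,c)=F(a,c)=F(b,c)\star F(a,b).
\end{equation}

\subsection*{Step 3. The logarithm}

\begin{proposition}\label{prop:exp}
The elements $B_n$ commute with each other, and
\[
F(a,b)=\exp\Bigl(\sum_{n\ge1}\frac{a^n-b^n}{n\kappa}\,B_n\Bigr).
\]
\end{proposition}

\begin{proof}
Put $Q(t)=F(t,0)$, a power series with constant term $1$. Setting $c=0$ in \eqref{eq:cocycle} gives $F(a,b)\star Q(b)=Q(a)=Q(b)\star F(a,b)$. Therefore
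\[
Q(a)\star Q(b)=Q(b)\star F(a,b)\star Q(b)=Q(b)\star Q(a).
\]
Since $a$ and $b$ are independent variables, the coefficients of $Q$ generate a commutative subalgebra of $(\V,\star)$. Write $\log Q(t)=\sum_{n\ge1}p_nt^n$. The $p_n$ lie in this subalgebra, so they commute, and
\begin{equation}\label{eq:log}
F(a,b)=Q(a)\star Q(b)^{-1}=\exp\Bigl(\sum_{n\ge1}(a^n-b^n)p_n\Bigr).
\end{equation}

To find $p_n$, differentiate \eqref{eq:log} with respect to $a$ and set $a=b=t$. The right side becomes $\sum_{n\ge1}np_nt^{n-1}$.

On the left, the empty word contributes nothing. The weight \eqref{eq:weight} of any other Catalan word is divisible by $(a-b)^{n_0}$, because $r_0(a,b)=(a-b)/\kappa$. So only the words with $n_0=1$ contribute. These are the words $xvy$ with $v=v_1\cdots v_{2n-2}\in\Cat_{n-1}$ and $n\ge1$. For such a word the derivative must fall on the weight of the first step, and it gives $1/\kappa$. The other steps start at the heights
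\[
1,\quad 1+\overline v_1,\quad\ldots,\quad 1+\overline v_1+\cdots+\overline v_{2n-2},
\]
and $n-1$ of them go up. Since $r_k(t,t)=t[k]$, the product of their weights is
\[
t^{n-1}\prod_{i=1}^{2n-2}[1+\overline v_1+\cdots+\overline v_i].
\]
This is $t^{n-1}$ times the coefficient of $v$ in $C_{n-1}$. So the left side becomes $\kappa^{-1}\sum_{n\ge1}B_nt^{n-1}$. Hence $p_n=B_n/(n\kappa)$, which proves both assertions.
\end{proof}

\subsection*{Step 4. Specialization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is contained in Proposition~\ref{prop:exp}.

(ii) In $\Delta^{(m)}(t)$, an up step from height $k$ has weight $t[k+m]=r_k(q^mt,q^{-m}t)$, and a down step from height $k$ has weight $[k]$. Thus
\[
\Delta^{(m)}(t)=F(q^mt,q^{-m}t).
\]
Now put $a=q^mt$ and $b=q^{-m}t$ in Proposition~\ref{prop:exp}.

(iii) For $m=2$, the $i$th factor in the definition of $\Delta^{(m)}(t)$ is $[h_{i-1}+\overline w_i+1]=[1+h_i]$. So $\Delta^{(2)}(t)=C(t)$. For $m=-1$, an up step from height $1$ has weight $0$. Only the words $xyxy\cdots xy$ survive, and each block $xy$ has weight $-t$. So $\Delta^{(-1)}(t)=\tG(-t)$. By (ii), $\Delta^{(1)}(t)$ is the inverse of $\Delta^{(-1)}(t)$, so it equals $D(-t)$.

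(iv) Iterating \eqref{eq:cocycle} gives
\[
F(q^mt,q^{-m}t)=F(q^mt,q^{m-2}t)\star F(q^{m-2}t,q^{m-4}t)\star\cdots\star F(q^{2-m}t,q^{-m}t).
\]
By (iii), $F(q^{k+1}t,q^{k-1}t)=\Delta^{(1)}(q^kt)=D(-q^kt)$. This proves the first factorization. By (i) and (ii), its factors commute and $\Delta^{(m)}(t)^{-1}=\Delta^{(-m)}(t)$. Taking inverses gives the second factorization.
\end{proof}

\section{Remarks}\label{sec:remarks}

\paragraph{An example.}
We have $B_1=xy$, $B_2=[2]\,xxyy$ and $B_1\star B_1=2\,xyxy+[2]^2xxyy$. The part of degree two of the exponential in Proposition~\ref{prop:exp} is
\[
\frac{(a-b)^2}{2\kappa^2}\,B_1\star B_1+\frac{a^2-b^2}{2\kappa}\,B_2
=\frac{(a-b)^2}{\kappa^2}\,xyxy+\frac{(a-b)(aq-bq^{-1})}{\kappa^2}\,[2]\,xxyy.
\]
This equals $r_0^2\,xyxy+r_0r_1[2]\,xxyy$, the part of degree two of $F(a,b)$.

\paragraph{The role of the second variable.}
When $q$ is not a root of unity, the formula in Proposition~\ref{prop:exp} is equivalent to Theorem~\ref{thm:main}(ii). Indeed, a homogeneous polynomial in $a,b$ is determined by its values at the points $(q^m,q^{-m})$. The advantage of independent variables is that one can set one of them to $0$ and differentiate at $a=b$. These are the two operations of Step 3.

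\paragraph{Sources of the ideas.}
Nothing in this paragraph is used in the proof. The path weights are Ruan's, with $q^m$ made a variable. Letter deletion maps and the antiautomorphism $\zeta$ are standard tools in this subject; see \cite{TerCat,Ruan}. The numbers $[k+m][k+1]$ that arise from \eqref{eq:weight} are, up to sign, the eigenvalues of $ef$ on the Verma module of highest weight $-m$, where $e,f$ are the Chevalley generators of $U_q(\mathfrak{sl}_2)$. Lemma~\ref{lem:product} was suggested by this observation and by the fusion of evaluation modules \cite{KRS,CP}. The formula $F(a,b)=Q(a)\star Q(b)^{-1}$ is analogous to the factorizations through $Q$-operators and asymptotic representations in \cite{BLZ,HJ}. Fusion in the $q$-shuffle algebra also appears in Ruan's later paper \cite{RuanFM}, for finite matrices obtained from $\Delta^{(-m)}(t)$, $m\ge1$, by deleting letters. That paper quotes the results of \cite{Ruan} and builds on them.

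\end{document}
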